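\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Euclidean hypersurfaces of rank two with genuine deformations in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nowhere flat Euclidean hypersurface can only be isometrically deformed where exactly two of its principal curvatures are nonzero. Sbrana \cite{sb} and Cartan \cite{ca} determined which of these \emph{rank two} hypersurfaces do deform; see \cite{dft1} for a modern account. They are now called \emph{Sbrana--Cartan hypersurfaces}.

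If the deformation is allowed to have higher codimension, compositions have to be discarded. Following Dajczer and Florit \cite{df1}, an isometric immersion $g\colon M^n\to\R^{n+q}$ is a \emph{genuine deformation} of $f\colon M^n\to\R^{n+1}$ if on no open subset it has the form $H\circ f$, with $H$ an isometric immersion of an open subset of $\R^{n+1}$ into $\R^{n+q}$. When no open piece of $f$ has such a deformation, $f$ is \emph{genuinely rigid} in $\R^{n+q}$. For $2\le q\le n-2$, Dajczer and Tojeiro \cite{dt} showed that genuine deformations require $f$ to have rank at most $q+1$.

Dajczer, Florit and Tojeiro \cite{dft2} described the rank two hypersurfaces with genuine deformations for $q=2$. Those that are neither ruled nor surface-like are elliptic or hyperbolic, and the existence of elliptic ones was left there as an open problem. Florit and Freitas \cite{ff} then determined the deformations of hyperbolic submanifolds of rank and codimension two. In higher codimension, Guajardo \cite{gu1} classified the generic deformable hypersurfaces of the extremal rank $q+1$, and announced an analogous result for rank $q$. For hypersurfaces of rank two, all of these results stop at $q=2$.

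The purpose of this paper is to remove that restriction. We find, for every $q$, all genuine deformations of rank two of a rank two hypersurface that is neither ruled nor surface-like. They correspond to solutions of one linear equation that satisfy one quadratic relation. The main family comes from linear sections of Sbrana--Cartan hypersurfaces, and a new family appears when $q\ge3$. We also show that, for $q\le n-1$, every deformation is a composition of one of rank two with a flat submanifold, unless the hypersurface is foliated by cones or cylinders with large vertices. This exception cannot be dropped, and we do not classify the additional deformations that it allows.

As applications, we solve the problem left open in \cite{dft2} by giving explicit elliptic examples in every dimension and codimension, and we show that each $q$ with $3\le q\le n$ is the least codimension in which some rank two hypersurface deforms genuinely.

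\section{The results}

Throughout, $f\colon M^n\to\R^{n+1}$, $n\ge3$, has rank two and $\Delta$ is its relative nullity distribution. We assume, as is always the case locally, that the leaves of $\Delta$ are the fibers of a submersion $\pi\colon M^n\to L^2$ onto a surface. The Gauss map and the support function of $f$ descend to an immersion $h\colon L^2\to\Sf^n$ and a function $\gamma$ on $L^2$. By \cite{dg}, one recovers $f$ from the pair $(h,\gamma)$ through the \emph{Gauss parametrization} $\gamma h+h_*\nabla\gamma+w$, $w\in T_h^\perp L$. The \emph{rank} of an isometric immersion $g$ of $M^n$ is the codimension of its relative nullity $\Delta_g$. Since $\Delta$ is the nullity of the curvature tensor, $\Delta_g\subset\Delta$. Thus $g$ has rank two if and only if $\Delta_g=\Delta$.

Consider the $\R^{n+2}$-valued maps $\hat f=(f,1)$ and $\cG=(h,-\gamma)$, and set
$$
\hat\Delta(y)=\{\kappa\in\R^{n+2}:\ \<\kappa,\cG\>\mbox{ and its differential vanish at }y\}.
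$$
This $(n-1)$-dimensional space is spanned by $\hat f(x)$ and $\hat f_*\Delta(x)$, for any $x\in\pi^{-1}(y)$. We say that $f$ is \emph{$r$-conical} if there are a foliation of $L^2$ by curves and a subbundle $K\subset\hat\Delta$ of rank $r$ that is constant in $\R^{n+2}$ along each curve. In other words, the leaves of $\Delta$ over each curve form a cone with an $(r-1)$-dimensional vertex, possibly at infinity.

If $\hat\Delta$ contains a fixed subspace $K$ of dimension $n-d$, that is, if $\cG$ takes values in a subspace of dimension $d+2$, we call $f$ \emph{$d$-reducible}. Then $f$ is part of a cylinder over a hypersurface of $\R^{d+1}$ when $K\subset\R^{n+1}\times\{0\}$, and of a cylinder over the cone on a hypersurface of $\Sf^{d+1}$ otherwise. \emph{Surface-like} means $2$-reducible, and \emph{ruled} means foliated by open subsets of $(n-1)$-dimensional affine subspaces.

The pair $(h,\gamma)$ is \emph{hyperbolic} (resp., \emph{elliptic}) if $L^2$ has real coordinates $(u,v)$ (resp., a complex coordinate $u=z$, and then $v=\bar z$) such that $h$ and $\gamma$ are annihilated by an operator
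$$
Q=\partial_u\partial_v-a\,\partial_u-b\,\partial_v+F.
$$
Necessarily $a=\Gamma^u_{uv}$ and $b=\Gamma^v_{uv}$ are Christoffel symbols of $h$, and $F=\<h_u,h_v\>$. Inner products are always extended complex bilinearly. Set
$$
k=a_u-ab+F,
$$
which is, up to sign, one of the Laplace invariants of $Q$.

Consider triples $c=(\varphi,\psi,\rho)$, where $\varphi$ and $\psi$ are nowhere vanishing functions, real in the hyperbolic case and complex conjugate in the elliptic one, and $\rho\colon L^2\to\R^m$, $m\ge0$, such that
\begin{equation}\label{eq:lin}
\varphi_v=2a\varphi,\qquad \psi_u=2b\psi,\qquad Q\rho=0.
\end{equation}
We identify triples whose maps $\rho$ differ by an element of $O(m)$. Let $\cC_h^q$ be the disjoint union of the following sets of triples.
\begin{itemize}
\item[(I)] Here $m=q-1$, in the hyperbolic case $\varphi\psi<0$, and
$$1+\varphi+\psi+|\rho|^2=0.$$
\item[(II)] (Hyperbolic case, only for $q=2$.) Here $m=1$, $\varphi,\psi>0$ and
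$$1+\varphi+\psi-\rho^2=0.$$
\item[(III)] (Hyperbolic case, only for $q\ge3$.) Here $m=q-3$, $\varphi,\psi>0$ and
$$(\partial_v-2a)(1+\psi+|\rho|^2)=k\varphi_u+2(k_u-bk)\varphi.$$
\item[(III$'$)] As (III), with $(u,a,\varphi)$ and $(v,b,\psi)$ interchanged, also in $k$.
\end{itemize}

A property holds \emph{generically} if it holds on a neighborhood of each point of an open dense subset.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\R^{n+1}$ be a rank two hypersurface.

$(a)$ Assume that $M^n$ is simply connected and $(h,\gamma)$ is elliptic or hyperbolic. For any $q\ge1$, each $c\in\cC_h^q$ determines a genuine deformation $g_c\colon M^n\to\R^{n+q}$ of rank two, and distinct elements give noncongruent immersions. No open piece of $g_c$ lies in a hyperplane if and only if the components of $\rho$ are linearly independent on every open subset. Moreover, if $\cC_h^p\neq\emptyset$ and $p\le q\le n$, then $f$ locally has genuine deformations in $\R^{n+q}$.

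$(b)$ Conversely, assume that $f$ is nowhere surface-like or ruled, and let $g\colon M^n\to\R^{n+q}$ be a genuine deformation. If $q\ge3$, suppose either that $g$ has rank two, or that $q\le n-1$ and $f$ is nowhere $(n-q)$-conical. Then, generically, $(h,\gamma)$ is elliptic or hyperbolic and
$$
g=H\circ g_c,\qquad c\in\cC_h^p,\quad 1\le p\le q,
$$
where $H$ is an isometric immersion of an open subset of $\R^{n+p}$ into $\R^{n+q}$. If $g$ has rank two, one can take $p=q$ and $H$ a rigid motion.
\end{theorem}

The first two types have a simple geometric origin.

\begin{theorem}\label{thm:sec}
Let $c\in\cC_h^q$ be of type {\rm(I)}. Then there are a Riemannian manifold $\tilde M^{n+q-1}\supset M^n$ and nowhere congruent isometric immersions $\tilde f,\tilde g\colon\tilde M\to\R^{n+q}$ such that $\tilde f$ has rank two, is transversal to $\R^{n+1}$, and
$$
M=\tilde f^{-1}(\R^{n+1}),\qquad f=\tilde f|_M,\qquad g_c=\tilde g|_M.
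$$
For type {\rm(II)} the same holds with $\tilde f$ taking values in Lorentz space $\mathbb{L}^{n+2}$.
\end{theorem}

\begin{corollary}\label{cor:ex}
For every $n\ge3$ there are rank two hypersurfaces of $\R^{n+1}$, nowhere surface-like or ruled, of each of the following kinds.
\begin{itemize}
\item[(i)] Given $q\ge2$: elliptic, genuinely rigid in $\R^{n+1}$, and with a genuine deformation of rank two in $\R^{n+q}$ that nowhere lies in a hyperplane.
\item[(ii)] Given $3\le q\le n$: hyperbolic, with a genuine deformation in $\R^{n+q}$, and genuinely rigid in $\R^{n+p}$ for all $p<q$.
\end{itemize}
\end{corollary}

\begin{remarks}
$(i)$ For $q=1$, condition (I) is Sbrana's condition, with $\tau=-\psi/\varphi$ as the unknown. For $q=2$, eliminating $\rho$ from (I) and (II) gives the equation $Q(\sqrt{|1+\varphi+\psi|})=0$ of \cite{dft2}, whose functions are our $\varphi/2$ and $\psi/2$. Theorem \ref{thm:main} also accounts for the rank three deformations $H\circ g_c$ with $c\in\cC_h^1$, which are not listed there. Our proofs do not depend on the main theorem of \cite{dft2}, in which a gap for hypersurfaces of intersection type is reported in \cite{gu1}.

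$(ii)$ To be $r$-conical for some $r\ge1$ is a strong restriction: the projective surface $[\cG]$ must be tangent to a fixed hyperplane along each curve of a foliation. For an elliptic pair, nowhere $(n-q)$-conical just means nowhere $q$-reducible, by Lemma \ref{le:con}. This is the exact analogue of excluding surface-like hypersurfaces when $q=2$.

$(iii)$ For type (III), take a vector field $X$ with $\pi_*X=\partial_u$. It follows from (\ref{eq:alpha}) below, where in this case $|\xi|=1$, that the maps $f+rf_*X$ and $g_c+rg_{c*}X$ induce the same metric on $M\times\R$. They are singular along $r=0$. Hence these genuine deformations have singular extensions of the kind studied by Florit and Guimar\~aes \cite{fg}.
\end{remarks}

\begin{example}
The additional assumption for $q\ge3$ cannot be omitted. The proof of the Cartan--Janet theorem in \cite[Chapter III]{bc} gives the following. Let $M^3$ be real analytic, let $e_1,e_2,e_3$ be an orthonormal basis of $T_xM$, and let $\alpha_{ij}=\alpha_{ji}\in\R^3$ satisfy the Gauss equation at $x$, with $\alpha_{11},\alpha_{12},\alpha_{22}$ linearly independent. Then $(\alpha_{ij})$ is the second fundamental form at $x$ of a local isometric immersion $g$ into $\R^6$.

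Now let $M^3\subset\R^4$ be any analytic hypersurface of rank two, let $e_3\in\Delta(x)$, and let $t$ be the sectional curvature of $e_3^\perp$. After a homothety, $t\ne1$. For an orthonormal basis $n_1,n_2,n_3$ of $\R^3$, the vectors
$$
\alpha_{i3}=n_i,\qquad\alpha_{11}=tn_1+n_3,\qquad\alpha_{12}=n_2,\qquad\alpha_{22}=n_1+n_3
$$
satisfy the above conditions. Near $x$, the normal spaces of $g$ are spanned by $\alpha_g(\Delta,TM)$. Hence $g$ is nowhere of the form $H\circ g_0$ with $g_0$ of rank two, since $H_*T^\perp_{g_0}M\neq0$ would be orthogonal to $\alpha_g(\Delta,TM)$. In particular, $g$ is genuine. Thus the bound $q\le n-1$ is optimal for $n=3$, and cylinders over $g$ show that, for $q=3$, conical hypersurfaces must be excluded in every dimension.
\end{example}

\section{Outline of the proof}

The proof of Theorem \ref{thm:main} has four steps. The first reduces the problem to deformations of rank two. For $q=2$ it is due to Dajczer and Florit \cite{df2}. Guajardo \cite{gu2} studied, for general Riemannian manifolds, immersions whose relative nullity has codimension at least $q-2$ in the nullity of the curvature tensor. We make no assumption on that codimension.

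\begin{proposition}\label{p:red}
Let $g\colon M^n\to\R^{n+q}$ be an isometric immersion and set $\nu=\dim\Delta_g$. Generically, one of the following holds:
\begin{itemize}
\item[(i)] $g=H\circ g_0$, where $g_0\colon M^n\to\R^{n+p}$, $1\le p\le q$, is an isometric immersion of rank two and $H$ is an isometric immersion of an open subset of $\R^{n+p}$;
\item[(ii)] $n-q\le\nu\le n-3$ and $f$ is $\nu$-conical.
\end{itemize}
\end{proposition}

The second step transfers the problem to $L^2$, as was done in \cite{dft2} for $q=2$. Let $(h,\gamma)$ be hyperbolic (resp., elliptic). An \emph{admissible quadruple} $(E,\nabla,\xi,\eta)$ consists of a Riemannian vector bundle $E$ over $L^2$, a metric connection on it, and sections $\xi,\eta$ of $E$ (resp., conjugate sections of $E\otimes\C$) such that
\begin{gather}
\<\xi,\eta\>=1,\label{eq:G}\\
\nabla_v\xi=a(\eta-\xi),\qquad\nabla_u\eta=b(\xi-\eta),\label{eq:C}\\
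R\mu=F\big(\<\eta,\mu\>\xi-\<\xi,\mu\>\eta\big)\quad\mbox{for all }\mu\in E,\label{eq:R}
\end{gather}
where $R=\nabla_u\nabla_v-\nabla_v\nabla_u$.

\begin{proposition}\label{p:quad}
If $f$ is nowhere surface-like or ruled and has a genuine deformation of rank two, then $(h,\gamma)$ is generically elliptic or hyperbolic.

If $(h,\gamma)$ is elliptic or hyperbolic and $M^n$ is simply connected, then congruence classes of rank two isometric immersions $g\colon M^n\to\R^{n+q}$ correspond bijectively to isomorphism classes of admissible quadruples with $E$ of rank $q$. The normal bundle of $g$ is $\pi^*E$.
\end{proposition}

The third step provides tests for compositions.

\begin{proposition}\label{p:comp}
Let $g$ correspond to $(E,\nabla,\xi,\eta)$.
\begin{itemize}
\item[(i)] If $g=H\circ f$, then at each point there is a real vector $\mu\in E$ with
\begin{equation}\label{eq:mu}
\<\mu,\mu\>=\<\mu,\xi\>=\<\mu,\eta\>=1.
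\end{equation}
Condition (\ref{eq:mu}) says precisely that $\mu$ is a unit normal whose shape operator is that of $f$. If, in addition, $(h,\gamma)$ is hyperbolic and $|\xi|\equiv1$, then $\nabla_u\xi=0$.
\item[(ii)] Assume that $(h,\gamma)$ is hyperbolic and that a section $\mu$ of $E$ satisfies (\ref{eq:mu}), $\nabla_u\mu=c_1(\xi-\mu)$ and $\nabla_v\mu=c_2(\eta-\mu)$, for smooth functions $c_1,c_2$. Then $g$ is locally of the form $H\circ f$.
\end{itemize}
\end{proposition}

In the last step we solve (\ref{eq:G})--(\ref{eq:R}), by splitting off a flat bundle that carries all the dependence on $q$.

\begin{proposition}\label{p:sol}
Let $(h,\gamma)$ be elliptic or hyperbolic and $M^n$ simply connected. Each $c\in\cC_h^q$ determines an admissible quadruple of rank $q$, and distinct elements give nonisomorphic quadruples. The corresponding immersion $g_c$ is genuine. It nowhere lies in a hyperplane if and only if the components of $\rho$ are independent on every open subset. For types {\rm(I)} and {\rm(II)}, equation (\ref{eq:mu}) has no solution at any point.

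Conversely, the quadruple of a genuine deformation of rank two in $\R^{n+q}$ generically comes from an element of $\cC_h^q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{p:quad} and \ref{p:sol} give all of $(a)$ except its last assertion. Let $c\in\cC_h^p$ with $p<q\le n$. Unless $c$ has type (II), adding zero components to $\rho$ yields an element of $\cC_h^q$. If $c$ has type (II), choose orthonormal vectors $T_1,\dots,T_{q-2}\in\Delta(x)$. Let $H\colon\R^{n+2}\to\R^{n+q}$ be the product of an identity map with $q-2$ unit circles, which roll up the directions $g_{c*}T_i$. The second fundamental form of $H\circ g_c$ is $H_*\alpha_{g_c}+\sum_i\omega_i^2\,n_i$, where the $n_i$ are an orthonormal normal frame of $H$ and the one-forms $\omega_i$ are independent on $\Delta$ near $x$. A composition with $f$ has a unit normal with the same shape operator as $f$. Such a normal would be orthogonal to every $n_i$, so it would solve (\ref{eq:mu}) for $g_c$, which is impossible. Hence $H\circ g_c$ is genuine near $x$.

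For $(b)$, if $g$ has rank two we apply Propositions \ref{p:quad} and \ref{p:sol} to $g$. Otherwise, observe that case $(ii)$ of Proposition \ref{p:red} forces $q\ge3$, and makes $f$ $(n-q)$-conical when $q\le n-1$. Hence, generically, $g=H\circ g_0$ with $g_0$ of rank two. Since $g$ is genuine, so is $g_0$, and the same two propositions apply to $g_0$.
\end{proof}

To prove that a property holds generically, it suffices to find inside any nonempty open set a smaller one on which it holds. In such proofs we therefore shrink $M^n$ freely. In particular, we take all the families of subspaces that occur to be smooth and of constant dimension.

\section{Second fundamental forms along a leaf}

We regard the second fundamental form of $f$ at $x$ as a nondegenerate symmetric form $B_x$ on $T_yL$, $y=\pi(x)$, so that
$$
B_x(\pi_*X,\pi_*Y)=-\<h_*\pi_*X,f_*Y\>.
$$
Differentiating $\<\hat f,(Z\cG)\circ\pi\>=0$, for a vector field $Z$ on $L^2$, gives $B_x=\Hess_y\<\hat f(x),\cG\>$. Therefore, as $x$ runs through any open piece of the leaf, the forms $B_x$ span
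$$
\cS_y=\{\Hess_y\<\kappa,\cG\>:\kappa\in\hat\Delta(y)\}.
$$
If $O_j$ is the span of the derivatives of $\cG$ of order at most $j$, then $\hat\Delta=O_1^\perp$ and $\dim O_2=3+\dim\cS$. A symmetric $2$-vector annihilates $\cS$ if and only if it is the principal part of an operator that annihilates $\cG$.

\begin{lemma}\label{le:S}
$(i)$ The hypersurface $f$ is locally surface-like if and only if $\dim\cS\equiv1$.

$(ii)$ An elliptic or hyperbolic pair $(h,\gamma)$ with $\dim O_2\equiv5$ locally defines a rank two hypersurface, which is nowhere surface-like or ruled.
\end{lemma}

\begin{proof}
If $\cS$ is spanned by a nondegenerate form $(B_{ij})$, then $\cG_{ij}\equiv B_{ij}\tau$ modulo $O_1$ for some section $\tau$ of $O_2$. The symmetry of third derivatives gives $B_{i1}\tau_2\equiv B_{i2}\tau_1$ modulo $O_2$, for $i=1,2$. Thus $\tau_1,\tau_2\in O_2$, and the four-dimensional space $O_2$ is constant. The converse is clear.

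In $(ii)$, the forms $du^2$ and $dv^2$ span $\cS$, over $\C$ in the elliptic case. Hence some $\kappa\in\hat\Delta(y)$ with last coordinate $1$ has nondegenerate Hessian, and this is a regular point of the Gauss parametrization. Suppose that the hypersurface is ruled. Since $B\ne0$ vanishes on the rulings, these contain $\Delta$. They thus project to curves in $L^2$ on which all forms in $\cS$ vanish, and there are no such curves.
\end{proof}

\begin{lemma}\label{le:con}
Let $(h,\gamma)$ be elliptic or hyperbolic and let $f$ be $(n-q)$-conical, $q\le n-1$. Then, on some open subset, either $f$ is $q$-reducible, or the pair is hyperbolic and, up to interchanging $u$ and $v$, the vectors $\cG_v,\cG,\cG_u,\cG_{uu},\dots$ span at most $q+2$ dimensions at each point.
\end{lemma}

\begin{proof}
If $\kappa$ belongs to $K$ along a curve of the foliation, then $\theta=\<\kappa,\cG\>$ solves $Q\theta=0$ and vanishes with its differential along that curve. If the curves are characteristic on an open subset, this gives the second alternative. Otherwise, they are noncharacteristic on an open subset, and there $Q\theta=0$ forces $\theta$ to vanish to infinite order along the curve. So all derivatives of $\cG$ together span at most $q+2$ dimensions. This span is invariant under differentiation, hence it is constant on any connected open set where its dimension is constant.
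\end{proof}

\section{Proof of Proposition \ref{p:red}}

Let $\alpha$ be the second fundamental form of $g$. Set
$$
\Omega=\spa\alpha(\Delta,TM),\qquad P=\{X\in TM:\alpha(X,\Delta)=0\}.
$$
For $S\in\Delta$, the Gauss equation says that
\begin{equation}\label{eq:Phi}
\Phi_S(X,Y,Z)=\<\alpha(S,X),\alpha(Y,Z)\>\quad\mbox{is symmetric in }X,Y,Z.
\end{equation}
Consequently,
\begin{equation}\label{eq:orth}
\alpha(P,TM)\perp\Omega\qquad\mbox{and}\qquad P\cap\Delta=\Delta_g.
\end{equation}
The proposition follows from the next two lemmas. The first one constructs a ruled extension, a method used in \cite{dt}, \cite{df1} and \cite{gu2}.

\begin{lemma}
If $P+\Delta=TM$, then $(i)$ holds generically.
\end{lemma}

\begin{proof}
If $P=TM$, then $g$ has rank two, so assume $\ell=n-\dim P\ge1$. For $X,Y\in\Gamma(P)$ and $S,T\in\Gamma(\Delta)$, the Codazzi equation gives
$$
\alpha([X,Y],T)=\alpha(X,\nabla_YT)-\alpha(Y,\nabla_XT).
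$$
Both sides vanish by (\ref{eq:orth}), hence $P$ is integrable. Since $\Delta$ is totally geodesic, we also have
$$
(\nabla_X\alpha)(S,T)=(\nabla_S\alpha)(X,T)=-\alpha(\nabla_SX,T),
$$
so $\nabla_X^\perp(\alpha(S,T))\in\Omega$. Now $\Omega=\spa\alpha(\Delta,\Delta)$ by assumption, and its shape operators vanish on $P$ by (\ref{eq:orth}). Thus $\Omega$ is constant in $\R^{n+q}$ along the leaves of $P$.

Take coordinates $(t,y)$ on a box in $\R^\ell\times\R^{n-\ell}$ such that these leaves are the level sets of $t$. Define
$$
\cR=\spa\{\partial_y^Ig:|I|\ge1\},\qquad
\cT=\cR+\spa\{\partial_y^I\partial_{t_i}g:|I|\ge0,\ 1\le i\le\ell\}.
$$
After shrinking, these are vector bundles. They are invariant under the $\partial_{y_j}$, so they depend on $t$ only. Since $\Omega$ is normal to $g$ and independent of $y$, we have $\cT\perp\Omega$. Moreover, $\Gamma(\cR)+\Gamma(g_*TM)=\Gamma(\cR)+\Gamma(g_*\Delta)$ is invariant under the $\partial_{y_j}$, because $\alpha(P,\Delta)=0$. Hence
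\begin{equation}\label{eq:T}
\cT=\cR+g_*TM=\cR+g_*\Delta.
\end{equation}

Let $\sigma(Z,\tau)$ be the $\cT^\perp$-component of the derivative of $\tau\in\Gamma(\cT)$ along $Z\in TM$. This is a tensor, and
\begin{equation}\label{eq:sigma}
\sigma(Z,\cR)=0,\qquad\sigma(Z,g_*T)=\alpha(Z,T)\quad\mbox{for }T\in\Delta.
\end{equation}
In particular, if $T\in\Delta$ and $g_*T\in\cR$, then $T\in\Delta_g\subset P$. Therefore $\cR\cap g_*TM=g_*P$ and $\dim\cT=\dim\cR+\ell$. Also, by (\ref{eq:Phi}), (\ref{eq:T}) and (\ref{eq:sigma}), the product $\<\sigma(Z_1,\tau_1),\sigma(Z_2,\tau_2)\>$ is symmetric in $Z_1,Z_2$. By the Gauss equation for subbundles, the connection induced on $\cT$ is flat. It is then flat also as a bundle over the space of the variables $t$.

Consider the manifold $N=\{(t,w):w\in g(t,0)+\cR(t)\}$, whose dimension is $\dim\cT=:n+p$. Define $H(t,w)=w$ and $g_0(t,y)=(t,g(t,y))\in N$, so that $g=H\circ g_0$. The differential of $H$ at $(t,w)$ takes values in $\cT(t)$, and it is onto $\cT(t)$ along $g_0(M)$ by (\ref{eq:T}). So $H$ is an immersion near $g_0(M)$, and its tangent bundle, with the Levi-Civita connection of the induced metric, is the pullback of $\cT$. That metric is thus flat, and $N$ is locally an open subset of $\R^{n+p}$. The second fundamental form of $g_0$ is the $\cT$-component of $\alpha$, which vanishes on $\Delta\times TM$. Hence $g_0$ has rank two. Finally, $p\ge1$ because $M^n$ is not flat.
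\end{proof}

\begin{lemma}
If $P+\Delta\ne TM$ everywhere, then $(ii)$ holds generically.
\end{lemma}

\begin{proof}
Set $V=TM/\Delta_g$, $V_\Delta=\Delta/\Delta_g$ and $V_P=P/\Delta_g$. Then $V_\Delta\cap V_P=0$ and $\dim V_P\le1$. Also $V_\Delta\ne0$, since otherwise $P=TM$. Thus $\nu\le n-3$.

For the other inequality we use Moore's argument on regular elements \cite{mo}. Choose $S_0\in\Delta$ for which $\beta=\alpha(S_0,\cdot)$ has maximal rank, and let $X\in\ker\beta$ and $S\in\Delta$. Then $\alpha(S,X)$ lies in the image of $\beta$, or else $\alpha(S_0+\epsilon S,\cdot)$ would have larger rank for small $\epsilon\ne0$. By (\ref{eq:Phi}) it is also orthogonal to that image. Hence $\ker\beta=P$, and $\dim\Omega\ge n-\nu-\dim V_P$. If $V_P\ne0$, then $\alpha(P,TM)$ contains a nonzero vector, which is orthogonal to $\Omega$. In either case $q\ge n-\nu$.

It remains to show that $f$ is $\nu$-conical, and we may assume $\nu\ge1$. For $T\in\Delta_g$, define the splitting tensor $C_T\in{\rm End}(V)$ by $C_TX=-\nabla_XT$ modulo $\Delta_g$. It preserves $V_\Delta$, for $\Delta$ is totally geodesic. The Codazzi equation gives
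\begin{equation}\label{eq:sa}
\alpha(C_TX,Y)=(\nabla_T\alpha)(X,Y)=\alpha(X,C_TY),
\end{equation}
so $C_T$ also preserves $V_P$.

\emph{The operators $C_T$ commute.} Let $C,C'$ be two of them. By (\ref{eq:Phi}) and (\ref{eq:sa}), each can be moved between any two arguments of $\Phi_S$. Hence
$$
\Phi_S(CC'X,Y,Z)=\Phi_S(X,CY,C'Z)=\Phi_S(C'CX,Y,Z),
$$
and $[C,C']$ takes values in $V_P$. If $V_P$ is spanned by $Y_0\ne0$, write $[C,C']X=\omega(X)Y_0$. By (\ref{eq:sa}), $\omega(X)\alpha(Y_0,X)=\alpha([C,C']X,X)=0$ for all $X$. Since $\alpha(Y_0,\cdot)\ne0$, we get $\omega=0$.

\emph{They are simultaneously diagonalizable on $V/V_P$.} For a basis $\{S_i\}$ of $\Delta$, (\ref{eq:Phi}) gives
$$
\sum_i\<\alpha(S_i,S_i),\alpha(X,Y)\>=\sum_i\<\alpha(S_i,X),\alpha(S_i,Y)\>.
$$
The right side is a positive definite inner product on $V/V_P$. The left side and (\ref{eq:sa}) show that each $C_T$ is self-adjoint for it.

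Since $\dim V_P\le1$, all eigenvalues on $V$ are real. Thus $V$ is the direct sum of joint generalized eigenspaces $V^\lambda$, $\lambda\in\Delta_g^*$. The subspaces $V_\Delta$ and $V_P$ split accordingly, and $\alpha(V^\lambda,V^{\lambda'})=0$ for $\lambda\ne\lambda'$ by (\ref{eq:sa}). Diagonalizability on $V/V_P$ gives
\begin{equation}\label{eq:im}
V^\lambda\cap{\rm Im}\,(C_T-\lambda(T))=(C_T-\lambda(T))V^\lambda\subset V^\lambda\cap V_P.
\end{equation}
Choose $\lambda$ such that $V^\lambda\not\subset V_\Delta+V_P$. There is a nonzero $S\in V^\lambda\cap V_\Delta$, since otherwise $\alpha(V^\lambda,V_\Delta)=0$, that is, $V^\lambda\subset V_P$. If $V^\lambda\cap V_P\ne0$, let $X$ span $V_P$. If $V^\lambda\cap V_P=0$, take any $X\in V^\lambda\setminus V_\Delta$. In both cases $X\notin V_\Delta$, and
\begin{equation}\label{eq:eig}
C_TX=\lambda(T)X,\qquad C_TS=\lambda(T)S\qquad\mbox{for all }T\in\Delta_g,
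\end{equation}
by (\ref{eq:im}), $\dim V_P\le1$ and $V_\Delta\cap V_P=0$. After shrinking, $\lambda$ is smooth and $X,S$ are represented by smooth vector fields.

Now define
$$
K=\{\hat f_*T+\lambda(T)\hat f:T\in\Delta_g\},\qquad K'=K\oplus\R\hat f=\hat f_*\Delta_g\oplus\R\hat f.
$$
Then $K$ is a subbundle of $\pi^*\hat\Delta$ of rank $\nu$. If $\kappa\in\Gamma(K)$ corresponds to $T$, then, because $T\in\Delta$,
\begin{equation}\label{eq:dk}
Z\kappa\equiv-\hat f_*(C_T-\lambda(T))Z\pmod{K'}\qquad\mbox{for all }Z\in TM.
\end{equation}
By (\ref{eq:eig}), we can write $X\kappa=\kappa_1+m_1\hat f$ and $S\kappa=\kappa_2+m_2\hat f$ with $\kappa_i\in\Gamma(K)$. For the same reason $X\kappa_2$ and $S\kappa_1$ lie in $K'$, so $[X,S]\kappa\equiv\hat f_*(m_2X-m_1S)$ modulo $K'$. Comparing with (\ref{eq:dk}) and using (\ref{eq:im}), we obtain
$$
m_2X-m_1S\in V^\lambda\cap V_P.
$$
With either choice of $X$ this forces $m_1=0$. Hence $K$ is constant along the integral curves of $X$. As $X\notin\Delta$, there is a surface transversal to $\Delta$ and foliated by such curves. Identifying it through $\pi$ with an open subset of $L^2$, we see that $f$ is $\nu$-conical.
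\end{proof}

\section{Proof of Proposition \ref{p:quad}}

Let $h^\perp\subset L^2\times\R^{n+1}$ be the rank $n$ bundle orthogonal to $h$, with its induced connection $\nabla$. Then $f_*$ identifies $TM$, with its Levi-Civita connection, with $\pi^*h^\perp$.

Let $g$ have rank two. If $w\in\Gamma(h^\perp)$ and $f_*Y=w\circ\pi$, then $Y$ is parallel along $\Delta=\Delta_g$, so $g_*Y$ is constant along the leaves. Hence $g_*=\Psi f_*$ for an isometric bundle map $\Psi\colon h^\perp\to L^2\times\R^{n+q}$. Let $E$ be the orthogonal complement of its image, with the induced connection, and extend $\Psi$ to $h^\perp\oplus E$ by the inclusion. The vector $\alpha(X,Y)$ is the $E$-component of the derivative of $\Psi w$ along $\pi_*X$, and it vanishes where $w\perp h_*TL$. So there are endomorphisms $D_\mu$ of $TL$, linear in $\mu\in E$, such that
\begin{equation}\label{eq:alpha}
\<\alpha(X,Y),\mu\>=-\<h_*D_\mu\pi_*X,f_*Y\>=B(D_\mu\pi_*X,\pi_*Y).
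\end{equation}
Since $\alpha$ is symmetric at every point of a leaf, $D_\mu$ is self-adjoint for every form in $\cS$. Viewing $D$ as a section of ${\rm End}(TL)\otimes E$, the flat connection of $\R^{n+q}$ corresponds under $\Psi$ to
\begin{equation}\label{eq:flat}
\tilde\nabla_Zw=\nabla_Zw-\<h_*DZ,w\>,\qquad\tilde\nabla_Z\mu=h_*D_\mu Z+\nabla_Z\mu.
\end{equation}
The off-diagonal part of its curvature vanishes if and only if
\begin{equation}\label{eq:cod}
\nabla_u(h_*D\partial_v)=\nabla_v(h_*D\partial_u)\quad\mbox{in }h^\perp\otimes E.
\end{equation}

We prove the first assertion. By Lemma \ref{le:S} we may assume that $\dim\cS$ is identically $2$ or $3$. In the former case, we may also assume that the $2$-vector annihilating $\cS$ has constant rank. If it is nondegenerate, characteristic or isothermal coordinates show that $(h,\gamma)$ is hyperbolic or elliptic. If it is degenerate, there are real coordinates in which $\cS=\spa\{du\,dv,dv^2\}$ and
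$$
\cG_{uu}=a'\cG_u+b'\cG_v+c'\cG.
$$
This is the parabolic case; compare \cite{dm}. If $b'=0$ on an open subset, the plane spanned by $\cG$ and $\cG_u$ depends only on $v$. Since $\hat f$ is orthogonal to it, $f$ is then ruled by the level sets of $v\circ\pi$. So we may assume $b'\ne0$. Self-adjointness gives
$$
D\partial_u=\partial_u\otimes\xi,\qquad D\partial_v=\partial_v\otimes\xi+\partial_u\otimes\zeta
$$
for some $\xi,\zeta\in\Gamma(E)$, and the Gauss equations of $f$ and $g$ give $|\xi|=1$. As $\nabla_uh_u=a'h_u+b'h_v$, equation (\ref{eq:cod}) reads
$$
\nabla_u\xi=-b'\zeta,\qquad\nabla_v\xi=\nabla_u\zeta+a'\zeta.
$$
Thus $\zeta\perp\xi$ and $0=\<\nabla_u\zeta,\xi\>=-\<\zeta,\nabla_u\xi\>=b'|\zeta|^2$. Hence $D=I\otimes\xi$. If $\dim\cS=3$, this follows directly from self-adjointness. In both cases $\xi$ is a unit section, parallel by (\ref{eq:cod}). Then $g$ is congruent to $f$ followed by the inclusion $\R^{n+1}\subset\R^{n+q}$, so it is not genuine.

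Now let $(h,\gamma)$ be elliptic or hyperbolic. Then $\cS\subset\spa\{du^2,dv^2\}$, and when $\dim\cS=2$ on a dense set self-adjointness means that
\begin{equation}\label{eq:D}
D\partial_u=\partial_u\otimes\xi,\qquad D\partial_v=\partial_v\otimes\eta.
\end{equation}
By Lemma \ref{le:S}, this covers all nowhere surface-like $f$. If $f$ has surface-like pieces, the bijection in the statement is to be understood for the immersions that satisfy (\ref{eq:D}). This is all that part $(a)$ of Theorem \ref{thm:main} uses.

From (\ref{eq:flat}), (\ref{eq:D}) and $\nabla_uh_v=\nabla_vh_u=ah_u+bh_v$, the curvature $\tilde R$ of $\tilde\nabla$ satisfies
\begin{align*}
\tilde R\mu={}&R\mu-F\big(\<\eta,\mu\>\xi-\<\xi,\mu\>\eta\big)\\
&-\<\nabla_v\xi-a(\eta-\xi),\mu\>h_u+\<\nabla_u\eta-b(\xi-\eta),\mu\>h_v,\\
(\tilde Rw)_{h^\perp}={}&(1-\<\xi,\eta\>)\big(\<h_v,w\>h_u-\<h_u,w\>h_v\big).
\end{align*}
As $\tilde R$ is skew-symmetric, $\tilde\nabla$ is flat if and only if the quadruple is admissible.

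Conversely, take an admissible quadruple and define $\tilde\nabla$ by (\ref{eq:flat}) and (\ref{eq:D}). The surface $L^2$ is simply connected, because $M^n$ is and $\pi$ has connected fibers. So there is a parallel isometric trivialization $\Psi$ of $h^\perp\oplus E$, unique up to $O(n+q)$. Since $B(\partial_u,\partial_v)=0$, the form (\ref{eq:alpha}) is symmetric, hence the one-form $\Psi f_*$ is closed. Its primitive is an isometric immersion of rank two with the given quadruple, unique up to a rigid motion. \qed

\section{Proof of Proposition \ref{p:comp}}

By (\ref{eq:alpha}), a normal vector $\mu$ has the same shape operator as $f$ if and only if $D_\mu=I$, that is, $\<\mu,\xi\>=\<\mu,\eta\>=1$. If $g=H\circ f$, then $\mu=H_*h$ is a unit normal with this property, because
$$
\alpha(X,Y)=B(\pi_*X,\pi_*Y)\mu+\alpha_H(f_*X,f_*Y).
$$
If $\xi$ is real and $|\xi|\equiv1$, then (\ref{eq:mu}) gives $\mu=\xi$. For $\pi_*X=\partial_u$, it follows from (\ref{eq:alpha}) that $\alpha_H(f_*X,f_*X)=0$. The Gauss equation of $H$ then yields $\alpha_H(f_*X,h)=0$. This vector is $\nabla_X^\perp\mu=\nabla_u\xi$, which proves $(i)$.

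For $(ii)$, define $\tau\in\Gamma(h_*TL)$ by $\<\tau,h_u\>=c_1$ and $\<\tau,h_v\>=c_2$. Then
$$
\partial_u(h+\tau)=h_u+\nabla_u\tau-c_1h,\qquad\tilde\nabla_u(\mu+\tau)=h_u+\nabla_u\tau-c_1\mu,
$$
and similarly for $v$. On $M\times\R$, set
$$
f_1(x,r)=f(x)+r(h+\tau),\qquad g_1(x,r)=g(x)+r\Psi(\mu+\tau).
$$
The preceding formulas show that $g_{1*}$ is $f_{1*}$ followed by the linear isometry $\R^{n+1}\to\R^{n+q}$ that equals $\Psi$ on $h^\perp$ and maps $h$ to $\Psi\mu$. Since $f_1$ is a local diffeomorphism along $r=0$, the map $H=g_1\circ f_1^{-1}$ is locally defined and isometric, and $g=H\circ f$. \qed

\section{Proof of Proposition \ref{p:sol}}

Given an admissible quadruple, set $s=\<\xi,\xi\>-1$ and $t=\<\eta,\eta\>-1$. By (\ref{eq:G}) and (\ref{eq:C}),
\begin{equation}\label{eq:st}
s_v=-2as,\qquad t_u=-2bt,\qquad\<\xi-\eta,\xi-\eta\>=s+t.
\end{equation}
Generically, either $st\ne0$ or one of $s,t$ vanishes identically. We treat these cases separately. Note also that, by (\ref{eq:flat}), a connected piece of $g$ lies in a hyperplane if and only if $E$ has there a nonzero parallel section orthogonal to $\xi$ and $\eta$.

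\subsection{The case $st\ne0$}

As is usual in rigidity problems (see \cite{df1}, \cite{gu1}), we add the normal bundles of $g$ and $f$ with opposite signs. Let $\hat E=E\oplus\R e$ be the Lorentzian bundle in which $e$ is parallel, orthogonal to $E$, and $\<e,e\>=-1$. Equation (\ref{eq:R}) holds on $\hat E$, both sides being zero on $e$. Set $\hat\xi=\xi+e$, $\hat\eta=\eta+e$, $\varphi=1/s$ and $\psi=1/t$. Then $\varphi$ and $\psi$ satisfy (\ref{eq:lin}), and
\begin{gather}
\<\hat\xi,\hat\xi\>=1/\varphi,\qquad\<\hat\eta,\hat\eta\>=1/\psi,\qquad\<\hat\xi,\hat\eta\>=0,\label{eq:met1}\\
\nabla_v\hat\xi=a(\hat\eta-\hat\xi),\qquad\nabla_u\hat\eta=b(\hat\xi-\hat\eta).\label{eq:con1}
\end{gather}
Let $W$ be the real nondegenerate subbundle of rank $q-1$ orthogonal to $\hat\xi$ and $\hat\eta$, and let $\rho$ be the $W$-component of $e$. Since $\<e,\hat\xi\>=\<e,\hat\eta\>=-1$,
\begin{equation}\label{eq:e}
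e=\rho-\varphi\hat\xi-\psi\hat\eta,\qquad1+\varphi+\psi+\<\rho,\rho\>=0.
\end{equation}

Denote by subscripts the derivatives for the connection induced on $W$. For $w\in\Gamma(W)$, (\ref{eq:con1}) gives $\nabla_uw\perp\hat\eta$ and $\nabla_vw\perp\hat\xi$. Differentiating $\<w,e\>=\<w,\rho\>$, we find
\begin{equation}\label{eq:con2}
\nabla_uw=w_u-\<w,\rho_u\>\hat\xi,\qquad\nabla_vw=w_v-\<w,\rho_v\>\hat\eta.
\end{equation}
If $R^W$ is the curvature of $W$, then (\ref{eq:con1}) and (\ref{eq:con2}) yield
$$
Rw=R^Ww+\<w,(\rho_u)_v\>\hat\xi-\<w,(\rho_v)_u\>\hat\eta-\<w,a\rho_u+b\rho_v\>(\hat\xi-\hat\eta).
$$
The right side of (\ref{eq:R}) for $\mu=w$ is $-F\<w,\rho\>(\hat\xi-\hat\eta)$. Therefore,
\begin{equation}\label{eq:key}
\mbox{(\ref{eq:R}) holds on $W$ if and only if $W$ is flat and $Q\rho=0$.}
\end{equation}
So we may regard $W$ locally as a fixed vector space, and $\rho$ as a map into it.

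In the elliptic case, the real vector $\tau\hat\xi+\bar\tau\hat\eta$, $\tau\in\C$, has squared length $2\,{\rm Re}(\tau^2/\varphi)$. Thus $W^\perp$ is Lorentzian. The same is true in the hyperbolic case if $\varphi\psi<0$. Then $W$ is positive definite, and the triple has type (I). Since $\hat E$ has index one, the only other possibility is that $\varphi,\psi>0$ and $W$ has index one. For $q=2$ this is type (II).

For $q\ge3$ this last possibility is never genuine. Indeed, take a constant null vector $w_0\in W\setminus\{0\}$. By (\ref{eq:e}), $\rho$ is timelike, so $\theta=\<w_0,\rho\>$ does not vanish. Then $\mu=-w_0/\theta-e$ is a section of $E$ that satisfies (\ref{eq:mu}), and (\ref{eq:con2}) gives
$$
\nabla_u\mu=(\theta_u/\theta)(\xi-\mu),\qquad\nabla_v\mu=(\theta_v/\theta)(\eta-\mu).
$$
By Proposition \ref{p:comp}, $g$ is a composition with $f$.

Conversely, let $c$ have type (I) or (II). Let $W=\R^{q-1}$, with the sign of the metric reversed for type (II). Define $\hat E$ as the orthogonal sum of the trivial bundle $W$ and a plane bundle with a frame $\hat\xi,\hat\eta$ satisfying (\ref{eq:met1}). In the elliptic case, $\hat\xi$ and $\hat\eta$ are conjugate sections of the complexification. Then $\hat E$ is Lorentzian. Formulas (\ref{eq:con1}) and (\ref{eq:con2}) prescribe $\nabla_u$ on $\hat\xi^\perp$ and $\nabla_v$ on $\hat\eta^\perp$, compatibly with the metric by (\ref{eq:lin}). Hence they extend uniquely to a metric connection, which is real since the formulas are invariant under conjugation.

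Define $e$ by (\ref{eq:e}), so that $\<e,e\>=\<e,\hat\xi\>=\<e,\hat\eta\>=-1$. By (\ref{eq:con1}) and (\ref{eq:con2}), $\nabla_ue$ is orthogonal to $\hat\eta$ and to $W$. It is also orthogonal to $e$, and these span $\hat E$ because $\varphi\ne0$. So $\nabla_ue=0$, and likewise $\nabla_ve=0$. Thus $E=e^\perp$, $\xi=\hat\xi-e$ and $\eta=\hat\eta-e$ satisfy (\ref{eq:G}) and (\ref{eq:C}). By (\ref{eq:key}), the difference between the two sides of (\ref{eq:R}) vanishes on the hyperplane $W\oplus\R e$. Being skew-symmetric, it is zero. The quadruple is therefore admissible, and the first part of the argument recovers $c$ from it.

If $\mu$ solved (\ref{eq:mu}) at a point, then $\mu+e$ would be a nonzero null vector of the definite space $W$. So there is no solution, and $g_c$ is genuine by Proposition \ref{p:comp}. Finally, by (\ref{eq:con2}), the parallel sections of $E$ orthogonal to $\xi$ and $\eta$ are the constant vectors $w\in W$ with $\<w,\rho\>\equiv0$.

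\subsection{The case $s\equiv0$}

The case $t\equiv0$ is symmetric to this one and leads to type (III$'$). Assume that $g$ is genuine. In the elliptic case $t=\bar s=0$, and the imaginary vector $\xi-\eta$ vanishes by (\ref{eq:st}). Then $\xi$ is parallel and $g$ is congruent to $f$, a contradiction. So the pair is hyperbolic.

Set $\zeta=\eta-\xi$ and $\chi=\nabla_u\xi$. If $\chi$ vanished on an open subset, then Proposition \ref{p:comp}$(ii)$ would apply with $\mu=\xi$. If $\zeta$ did, then so would $\chi$, by (\ref{eq:C}). Hence we may assume that neither vanishes. We have $\zeta\perp\xi$, $\chi\perp\xi$ and $\<\chi,\eta\>=-\<\xi,\nabla_u\eta\>=0$. Therefore,
\begin{equation}\label{eq:met2}
\xi,\zeta,\chi\mbox{ are orthogonal},\qquad|\xi|^2=1,\quad|\zeta|^2=1/\psi,\quad|\chi|^2=1/\varphi,
\end{equation}
which defines positive functions $\varphi$ and $\psi$. Moreover,
\begin{equation}\label{eq:con3}
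\nabla_u\xi=\chi,\qquad\nabla_v\xi=a\zeta,\qquad\nabla_u\zeta=-b\zeta-\chi,\qquad\nabla_v\chi=k\zeta-a\chi.
\end{equation}
The second and third equations are (\ref{eq:C}). Given the first three, the fourth is equivalent to $R\xi=-F\zeta$, which is (\ref{eq:R}) for $\mu=\xi$. It follows that $\varphi$ and $\psi$ satisfy (\ref{eq:lin}).

Let $W\subset E$ be the orthogonal complement of $\xi,\zeta,\chi$, of rank $q-3$. By (\ref{eq:con3}), there are $\rho,\sigma\in\Gamma(W)$ such that, for all $w\in\Gamma(W)$,
\begin{equation}\label{eq:con4}
\nabla_uw=w_u-\<w,\rho\>\chi,\qquad\nabla_vw=w_v+\<w,\sigma\>\zeta.
\end{equation}
Then
$$
Rw=R^Ww+\<w,\rho_v-a\rho-\sigma\>\chi+\<w,\sigma_u-b\sigma+k\rho\>\zeta.
$$
Since $Q=(\partial_u-b)(\partial_v-a)+k$, equation (\ref{eq:R}) holds on $W$ if and only if $W$ is flat, $\sigma=\rho_v-a\rho$ and $Q\rho=0$.

By skew-symmetry, the only remaining component of (\ref{eq:R}) is $\<R\chi,\zeta\>=0$. Compatibility with the metric gives
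\begin{align*}
\varphi\nabla_u\chi&=-\xi+\psi\zeta-\tfrac12\varphi_u\chi+\rho,\\
\psi\nabla_v\zeta&=-a\xi-\tfrac12\psi_v\zeta-k\varphi\chi-\sigma.
\end{align*}
Hence,
\begin{align*}
\<R\chi,\zeta\>&=\<\nabla_v\chi,\zeta\>_u-\<\nabla_u\chi,\zeta\>_v-\<\nabla_v\chi,\nabla_u\zeta\>+\<\nabla_u\chi,\nabla_v\zeta\>\\
&=\frac{k_u-2bk}{\psi}+\frac{2a}{\varphi}+\Big(\frac{bk}{\psi}-\frac a\varphi\Big)+\frac{a-\frac12\psi_v+\frac12k\varphi_u-\<\rho,\sigma\>}{\varphi\psi}.
\end{align*}
Substituting $\sigma=\rho_v-a\rho$, we obtain
$$
2\varphi\psi\<R\chi,\zeta\>=k\varphi_u+2(k_u-bk)\varphi-(\partial_v-2a)(1+\psi+|\rho|^2).
$$
Thus the triple has type (III).

Conversely, given $c$ of type (III), let $E$ be the orthogonal sum of the trivial bundle $W=\R^{q-3}$ and a bundle with a frame as in (\ref{eq:met2}). With $\sigma=\rho_v-a\rho$, formulas (\ref{eq:con3}) and (\ref{eq:con4}) prescribe $\nabla_u$ on $\chi^\perp$ and $\nabla_v$ on $\zeta^\perp$, compatibly with the metric by (\ref{eq:lin}). They extend uniquely to a metric connection. The above computations show that $(E,\nabla,\xi,\xi+\zeta)$ is admissible, and they recover $c$ from it. Since $|\xi|=1$ and $\nabla_u\xi\ne0$, the immersion $g_c$ is genuine by Proposition \ref{p:comp}$(i)$. A parallel section orthogonal to $\xi$ and $\eta$ is also orthogonal to $\chi$. By (\ref{eq:con4}), such sections are again the constant $w\in W$ with $\<w,\rho\>\equiv0$.

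Finally, quadruples of different types are not isomorphic. In the hyperbolic case, types (I), (II), (III) and (III$'$) have respectively $st<0$, $s,t>0$, $s=0<t$ and $t=0<s$. \qed

\section{Proof of Theorem \ref{thm:sec}}

We keep the notation of the case $st\ne0$. For a constant vector $w\in W$, set $\theta^w=\<\rho,w\>$ and $\tau^w=h_*\nabla\theta^w$. Then $\mu^w=w+\theta^we$ is a section of $E$. It satisfies $|\mu^w|^2=\<w,w\>+(\theta^w)^2$, and it does not vanish if $w\neq0$, since $e\notin W$. On $M\times W$, define
$$
\tilde f(x,w)=\big(f(x)-\theta^wh-\tau^w,\,w\big)\in\R^{n+1}\times W,\qquad
\tilde g(x,w)=g_c(x)+\Psi(\mu^w-\tau^w).
$$
By (\ref{eq:con2}) we have $\nabla_u\mu^w=-\theta_u^w\xi$, while $\<\xi,\mu^w\>=-\theta^w$. So (\ref{eq:flat}) gives
$$
\tilde\nabla_u(\mu^w-\tau^w)=-\theta^wh_u-\nabla_u\tau^w=-\partial_u(\theta^wh+\tau^w),
$$
and similarly for $v$. Hence, for $X\in TM$ there is $Y\in h^\perp$ such that $\tilde f_*X=(Y,0)$ and $\tilde g_*X=\Psi Y$. In a direction $w'\in W$, the derivatives are
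$$
\tilde f_*w'=(-\theta^{w'}h-\tau^{w'},w'),\qquad\tilde g_*w'=\Psi(\mu^{w'}-\tau^{w'}).
$$
Therefore $\tilde f$ and $\tilde g$ induce the same metric, and they are immersions on a neighborhood $\tilde M$ of $M\times\{0\}$. The vector $(h,\rho)$ is normal to $\tilde f$, so $\tilde f$ has rank two. The assertions on the section $w=0$ are clear.

For type (I), suppose that the shape operators of $\tilde f$ and $\tilde g$ agree up to sign at a point of $M$. Then the second fundamental forms of $f$ and $g_c$ in $\R^{n+q}$ correspond there under an isometry of the normal spaces. The image of $h$ solves (\ref{eq:mu}), against Proposition \ref{p:sol}. By continuity, $\tilde f$ and $\tilde g$ are nowhere congruent if $\tilde M$ is small enough. \qed

\section{Proof of Corollary \ref{cor:ex}}

Let $h_0\colon L^2\to\R^{n+1}\setminus\{0\}$ and $\gamma_0$ solve
\begin{equation}\label{eq:mou}
\theta_{uv}+\epsilon\theta=0,\qquad\epsilon\in\R.
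\end{equation}
Set $\lambda=|h_0|$ and $(h,\gamma)=(h_0,\gamma_0)/\lambda$. Where $h$ is an immersion, this pair is elliptic or hyperbolic, with $Q\theta=\lambda^{-1}(\lambda\theta)_{uv}+\epsilon\theta$. Thus $a=-\lambda_v/\lambda$, $b=-\lambda_u/\lambda$ and $k=\epsilon$. The solutions of (\ref{eq:lin}) are locally
$$
\varphi=U(u)/\lambda^2,\qquad\psi=V(v)/\lambda^2,\qquad\rho=\rho_0/\lambda,
$$
where $\rho_0$ solves (\ref{eq:mou}). The equation in (I) becomes
\begin{equation}\label{eq:sum}
|h_0|^2+|\rho_0|^2+U(u)+V(v)=0.
\end{equation}
The spans in Lemmas \ref{le:S} and \ref{le:con} can be computed with $\cG_0=(h_0,-\gamma_0)$ in place of $\cG$.

\subsection{The elliptic examples}

Take $\epsilon=1/4$, and let $m$ be the integer part of $(n+q)/2$. Choose distinct $t_1,\dots,t_{m+1}\in[0,\pi)$ and set $\ell_j={\rm Re}(e^{it_j}z)$. The functions
$$
\theta_j=\cos\ell_j,\qquad\theta_{m+j}=\sin\ell_j\quad(1\le j\le m),\qquad\gamma_0=\cos\ell_{m+1}
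$$
solve (\ref{eq:mou}) and are linearly independent on every open subset. According as $n+q$ is even or odd, define
$$
h_0=(\theta_1,\dots,\theta_{n+1}),\qquad\rho_0=(\theta_{n+2},\dots,\theta_{2m}),
$$
or
$$
h_0=(\theta_1,\dots,\theta_n,\theta_{n+1}/\sqrt2),\qquad\rho_0=(\theta_{n+1}/\sqrt2,\theta_{n+2},\dots,\theta_{2m}).
$$
In both cases $\rho_0$ has $q-1$ independent components, and (\ref{eq:sum}) holds with $U=V=-m/2$.

To check regularity, let $Y$ be a real vector-valued solution of (\ref{eq:mou}), and let $O_j$ now be the complex span of its derivatives of order at most $j$. Then $O_j/O_{j-1}$ is spanned by the conjugate vectors $\partial_z^jY$ and $\partial_{\bar z}^jY$. Suppose that they are dependent on an open subset where all dimensions are constant. Then $\partial_z^jY$ is a multiple of $\partial_{\bar z}^jY$ modulo $O_{j-1}$, and (\ref{eq:mou}) gives $\partial_z^{j+1}Y\in O_j$. So $O_j$ is constant, and $Y$ spans at most $2j$ dimensions. As $h_0$ spans $n+1\ge4$ dimensions and $\cG_0$ spans $n+2\ge5$, it follows that generically $h$ is an immersion and Lemma \ref{le:S}$(ii)$ applies.

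Theorem \ref{thm:main}$(a)$ now gives the desired deformation. A genuine deformation in $\R^{n+1}$ would make $|h_0|^2$ harmonic on an open subset, by Theorem \ref{thm:main}$(b)$ and (\ref{eq:sum}). Write $|h_0|^2=\sum_iw_i\theta_i^2$. The weights $w_i$ are nonincreasing and $w_1>w_{2m}$, so $w_j\ne w_{m+j}$ for some $j$. Hence the Laplacian $-2\sum_j(w_j-w_{m+j})\cos2\ell_j$ of $|h_0|^2$ vanishes on no open subset. This proves $(i)$.

\subsection{The hyperbolic examples}

Here we use sums of curves. The obstruction is what Florit and Freitas \cite{ff} call the shared dimension of the two curves. Take $\epsilon=0$ and $d=q-1$, so that $2\le d\le n-1$. On a small rectangle in the region $0<u<v$, set $\gamma_0=1$ and
\begin{align*}
h_0&=(u+v,\ u^2+v^2,\dots,u^d+v^d,\ v^{d+1},\ u^{d+1},\dots,u^n),\\
\rho_0&=(u-v,\ u^2-v^2,\dots,u^d-v^d).
\end{align*}
The minor of $h_0,\partial_uh_0,\partial_vh_0$ in the components $u+v,v^{d+1},u^{d+1}$ equals $-d(d+1)(u+v)(uv)^d\neq0$, so $h$ is an immersion. In the components $u+v,u^2+v^2,v^{d+1},u^{d+1}$, the vectors $\partial_uh_0-(u/d)\partial_u^2h_0$ and $\partial_vh_0-(v/d)\partial_v^2h_0$ are
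$$
(1,2u(d-1)/d,0,0)\qquad\mbox{and}\qquad(1,2v(d-1)/d,0,0).
$$
Together with $\partial_u^2h_0$ and $\partial_v^2h_0$ they are independent. Since $\gamma_0=1$, the derivatives of $\cG_0$ of order at most two span five dimensions, and Lemma \ref{le:S}$(ii)$ applies.

We have $|h_0|^2+|\rho_0|^2=U_0(u)+V_0(v)$ with $U_0,V_0>0$. For a large constant $C$, the functions $U=C-U_0>0$ and $V=-C-V_0<0$ solve (\ref{eq:sum}). So $f$ has a genuine deformation in $\R^{n+q}$.

The vectors $\partial_v\cG_0$ and $\partial_u^j\cG_0$, $j\ge0$, span $n+2\ge d+3$ dimensions. The vectors $\partial_u\cG_0$ and $\partial_v^j\cG_0$, $j\ge0$, span $d+3$. By Lemma \ref{le:con}, $f$ is nowhere $(n-p)$-conical for $p\le d$. If an open piece of $f$ had a genuine deformation in $\R^{n+p}$ with $p\le d$, then Theorem \ref{thm:main}$(b)$ would give, on some rectangle, a triple whose map $\rho_1/\lambda$ has at most $d-1$ components. Since $k=0$, and likewise with $u$ and $v$ interchanged, each of the four types implies $(|h_0|^2\pm|\rho_1|^2)_{uv}=0$, that is,
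$$
\sum_{j=1}^dj^2u^{j-1}v^{j-1}=\mp\<\partial_u\rho_1,\partial_v\rho_1\>.
$$
As $\partial_u\partial_v\rho_1=0$, the right side is a sum of at most $d-1$ products of a function of $u$ and a function of $v$. But, as $v$ varies, the left side spans a $d$-dimensional space of functions of $u$. This contradiction proves $(ii)$. \qed

\end{document}
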